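\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{On Li-Yorke Pairs of Probability Measures\\
for Generic Maps of the Cantor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bernardes and Vermersch proved that the generic homeomorphism of the Cantor
space induces a map without Li-Yorke pairs on the space of probability
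measures. We give a short, self-contained proof, which reduces the theorem
to the convergence of bounded monotone sequences and uses no structure
theorem for the generic homeomorphism. The same method gives short proofs
of their theorems on equicontinuity and recurrence.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $X:= \{0,1\}^\N$ be the Cantor space, with a compatible metric $d$.
We write $\cC(X)$ for the set of its continuous self-maps and $\cH(X)$ for
the set of its homeomorphisms, both with the uniform metric $\tilde{d}$.
The Borel probability measures on $X$ form a compact space $\cM(X)$ in the
weak topology, which is given by the Prohorov metric $d_P$ \cite{Bil}.
Each $f \in \cC(X)$ induces a continuous affine map
$\wt{f} : \cM(X) \to \cM(X)$ by the formula
$$
(\wt{f}(\mu))(A):= \mu(f^{-1}(A)).
$$
A property holds for the {\em generic} element of $\cC(X)$ or of $\cH(X)$
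if it holds on a countable intersection of dense open subsets of that space.

\smallskip
The study of $\wt{f}$ as a dynamical system goes back to Bauer and Sigmund
\cite{BS}. As for generic dynamics, Kechris and Rosendal \cite{KR} showed
that $\cH(X)$ has a comeager conjugacy class, and Akin, Glasner and Weiss
\cite{AGW} constructed a member of it. Bernardes and Darji \cite{BD}
characterized this class by means of digraphs called dumbbells and deduced
that its members have no Li-Yorke pair. Bernardes and Vermersch
\cite[Theorem~1]{BV} extended this conclusion from points to measures:
\begin{quote}
{\it The map induced on $\cM(X)$ by the generic $h \in \cH(X)$ admits no
Li-Yorke pair.}
\end{quote}
Their argument, the only one we know of, starts from the dumbbell theorem
of \cite{BD}. It extracts a clopen set on which two orbits of measures
differ infinitely often, splits this set into three parts according to the
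dumbbells, discards a set of small measure so that the preimages become
periodic, and carries the errors through estimates in the Prohorov metric.
Shao, Zhu and Chen \cite{SZC} later obtained the same conclusion for a
particular countable system, in which all orbits of measures converge to
one fixed point.

\smallskip
Our goal is to give a simpler proof. We look only at clopen sets $U$ such
that $h^q(U) \subset U$ for some $q$. For such a set, the mass
$\mu(h^{-n}(U))$ is monotone along each residue class modulo $q$, which
rules out the oscillation required of a Li-Yorke pair. It remains to see
that generically these sets separate the points of $X$, for then they
determine measures. Since the inclusion $h^q(U) \subset U$ survives small
perturbations of $h$, this need only be checked on a dense set of
homeomorphisms, and we check it for the conjugates of certain translations.

\smallskip
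The whole proof consists of Section~2 and Theorem~\ref{Main}. Besides the
compactness of $\cM(X)$, it quotes only the Stone-Weierstrass theorem and
Brouwer's characterization of the Cantor space. In the rest of the paper we
recover by the same means the theorems of \cite{BV} on equicontinuity and
recurrence.

\smallskip
Several ingredients come from earlier work. Lemma~\ref{Approx} is a variant
of the approximation by eventually periodic paths in \cite[Section~2]{BD},
and the translations it uses are made of the spirals with periodic ends in
\cite[Section~1]{AGW}. Passing to residue classes is already part of the
argument in \cite{BV}. Trapping regions and their Lyapunov functions are
classical tools of Conley \cite{Con}. What we add is the observation that
separation of points by the trapping regions of the iterates is all that
the theorem needs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

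\section{Preliminaries}

By Brouwer's theorem, every nonempty compact metrizable zero-dimensional
space without isolated points is homeomorphic to $X$. A {\em partition} of
$X$ will always be finite and consist of nonempty clopen sets.

\smallskip
Let $A \subset X$ be clopen. Then $\mu \mapsto \mu(A)$ is continuous on
$\cM(X)$. Moreover, for each $n \geq 0$,
\begin{equation}
f \mapsto f^{-n}(A) \ \text{ is locally constant on } \cC(X). \label{Stable}
\end{equation}
Indeed, $g^{-1}(A) = f^{-1}(A)$ whenever $\tilde{d}(f,g)$ is less than the
distance between $A$ and its complement, and (\ref{Stable}) follows by
induction.

\smallskip
We call a clopen set $U$ a {\em trap} of $f \in \cC(X)$ if
$$
U \subset f^{-q}(U)
$$
for some integer $q \geq 1$, called an {\em exponent} of $U$. Multiples of
exponents are exponents, so the intersection of two traps is a trap.
We shall work with the following property of $f$:

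\medskip
\noindent (S) {\it Given two distinct points of $X$, some trap of $f$
contains exactly one of them.}

\begin{lemma}\label{Test}
Suppose that $f \in \cC(X)$ has property {\rm (S)}. If $(\mu_n)$ and
$(\nu_n)$ are sequences in $\cM(X)$ with $\mu_n(U) - \nu_n(U) \to 0$ for
every trap $U$ of $f$, then $d_P(\mu_n,\nu_n) \to 0$.
\end{lemma}

\begin{proof}
The indicator functions of the traps span an algebra that contains the
constants and separates points. By the Stone-Weierstrass theorem, it is
uniformly dense in the continuous real functions on $X$. If $(\mu,\nu)$ is
a cluster point of $((\mu_n,\nu_n))$, then $\mu$ and $\nu$ agree on all
traps, and so $\mu = \nu$. The lemma follows by compactness.
\end{proof}

Let $\Z_*:= \Z \cup \{-\infty,+\infty\}$ be the two-point compactification
of $\Z$, with $\pm\infty + 1 = \pm\infty$, and let $\Z_q:= \Z/q\Z$.
We consider the translation
$$
T_q(n,r,x):= (n+1,r+1,x) \ \ \text{ of } \ \
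Y_q:= \Z_* \times \Z_q \times X.
$$

\begin{lemma}\label{Approx}
Let $h \in \cH(X)$ and $\eps > 0$. If $q = N!$ with $N$ large enough, then
some $g \in \cH(X)$ topologically conjugate to $T_q$ satisfies
$\tilde{d}(g,h) < \eps$.
\end{lemma}

\begin{proof}
Take a partition $\p$ such that $a$ and $h(a)$ have diameter less than
$\eps/2$ for all $a \in \p$. For $a,b \in \p$, write $a \to b$ if $h(a)$
meets $b$. As $h$ is onto, there are maps $p,s : \p \to \p$ with
$p(a) \to a \to s(a)$. For $x \in a \in \p$ and $m \geq 0$, put
$$
a_m(x):= s^m(a) \ \ \text{ and } \ \ a_{-m}(x):= p^m(a),
$$
so that $a_m(x) \to a_{m+1}(x)$ for all $m \in \Z$. Let $N \geq \card\p$.
Every orbit of $s$ or of $p$ enters a cycle of length at most $N$ within $N$
steps. Hence $s^{m+q} = s^m$ and $p^{m+q} = p^m$ for $m \geq q$.

For $y = (n,r,x) \in Y_q$ with $n$ finite, define
$$
\lambda(y):= a_m(x), \ \ \text{ where } n \leq m < n+q
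\text{ and } m \equiv r \pmod q.
$$
Applying $T_q$ to $y$ replaces $m$ by $m+1$, and so
\begin{equation}
\lambda(y) \to \lambda(T_q(y)). \label{Edge}
\end{equation}
By the periodicity just noted, $\lambda(n,r,x)$ is independent of $n$ in
each of the ranges $n \geq q$ and $n \leq -2q$. Thus $\lambda$ extends to a
locally constant map $Y_q \to \p$, which satisfies (\ref{Edge}) everywhere
by continuity. It is onto, since $x \in \lambda(0,0,x)$.

Brouwer's theorem, applied to each fiber of $\lambda$, gives a homeomorphism
$\phi : Y_q \to X$ that maps $\lambda^{-1}(a)$ onto $a$ for all $a \in \p$.
Let $g:= \phi T_q \phi^{-1}$. If $x \in a \in \p$ and $g(x) \in b \in \p$,
then $a \to b$ by (\ref{Edge}), whence
$d(h(x),g(x)) \leq \diam h(a) + \diam b < \eps$.
\end{proof}

\begin{theorem}\label{Generic}
Property {\rm (S)} holds for the generic $h \in \cH(X)$.
\end{theorem}

\begin{proof}
The subsets $\{n \geq k\}$, $\{r = j\}$ and $\{x \in A\}$ of $Y_q$, where
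$k \in \Z$, $j \in \Z_q$ and $A \subset X$ is clopen, are traps of $T_q$
with exponent $q$, and they separate points. By Lemma~\ref{Approx},
property (S) holds on a dense subset of $\cH(X)$.

Let $G_m$ be the set of all $h \in \cH(X)$ having a finite family of traps
that separates every pair $(x,y)$ with $d(x,y) \geq 1/m$. It is open by
(\ref{Stable}). Since these pairs form a compact set, $G_m$ contains every
$h$ with property (S), and so it is dense. Every
$h \in \bigcap_{m=1}^\infty G_m$ has property (S).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Li-Yorke chaos and topological entropy}

Two measures $\mu,\nu \in \cM(X)$ form a {\em Li-Yorke pair} for $\wt{f}$
when
$$
0 = \liminf_{n \to \infty} d_P(\wt{f}^{\,n}(\mu),\wt{f}^{\,n}(\nu))
  < \limsup_{n \to \infty} d_P(\wt{f}^{\,n}(\mu),\wt{f}^{\,n}(\nu)).
$$
We can now prove the theorem of Bernardes and Vermersch.

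\begin{theorem}\label{Main}
If $f \in \cC(X)$ has property {\rm (S)}, then $\wt{f}$ admits no Li-Yorke
pair. In particular, the map induced on $\cM(X)$ by the generic
$h \in \cH(X)$ admits no Li-Yorke pair.
\end{theorem}

\begin{proof}
Suppose that the lower limit above is $0$. By compactness, there are
$n_1 < n_2 < \cdots$ such that $\wt{f}^{\,n_k}(\mu)$ and
$\wt{f}^{\,n_k}(\nu)$ converge to the same measure $\eta$. Let $U$ be a trap
with exponent $q$ and put
$$
\Delta_n:= \mu(f^{-n}(U)) - \nu(f^{-n}(U)).
$$
Since $f^{-n}(U) \subset f^{-n-q}(U)$, both terms are nondecreasing along
each residue class modulo~$q$. Hence $(\Delta_n)$ has a limit along each
class. On the other hand, for every $j \geq 0$,
$$
\lim_{k \to \infty} \Delta_{n_k+j} = \eta(f^{-j}(U)) - \eta(f^{-j}(U)) = 0.
$$
As each block $n_k,\ldots,n_k+q-1$ meets every class, all $q$ limits are
zero. Thus $\Delta_n \to 0$ for every trap, and Lemma~\ref{Test} gives
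$d_P(\wt{f}^{\,n}(\mu),\wt{f}^{\,n}(\nu)) \to 0$. This proves the first
assertion, and the second follows from Theorem~\ref{Generic}.
\end{proof}

A homeomorphism of a compact metric space with positive topological entropy
has Li-Yorke pairs \cite{BGKM}. So, as noted in \cite{BV}, the theorem
implies that $\wt{h}$ has entropy zero for the generic $h \in \cH(X)$.

\smallskip
We turn to continuous maps, for which the role of $T_q$ is played by
$$
T_q^+(n,r,x):= (\min\{n+1,q\},r+1,x) \ \ \text{ on } \ \
Y_q^+:= \{0,\ldots,q\} \times \Z_q \times X.
$$

\begin{lemma}\label{ApproxC}
Let $f \in \cC(X)$ and $\eps > 0$. If $q = N!$ with $N$ large enough, then
some $g \in \cC(X)$ topologically conjugate to $T_q^+$ satisfies
$\tilde{d}(g,f) < \eps$.
\end{lemma}

\begin{proof}
Follow the proof of Lemma~\ref{Approx} with $f$ in place of $h$.
For $n \geq 0$ the definition of $\lambda$ involves only the map $s$, which
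exists even if $f$ is not onto. Since $\lambda(q+1,r,x) = \lambda(q,r,x)$,
the surjection $\lambda : Y_q^+ \to \p$ satisfies (\ref{Edge}) with $T_q^+$
in place of $T_q$. The last paragraph of that proof now applies to
$Y_q^+$ and $T_q^+$.
\end{proof}

\begin{lemma}\label{GenericC}
The generic $f \in \cC(X)$ satisfies the following condition, which implies
{\rm (S)}:

\smallskip
\noindent {\rm (F)} For each clopen set $A$ there is $q \geq 1$ with
$f^{-2q}(A) = f^{-q}(A)$.
\end{lemma}

\begin{proof}
There are countably many clopen sets $A$. For each of them the condition is
open by (\ref{Stable}), and it is dense by Lemma~\ref{ApproxC}, because
$(T_q^+)^{2q} = (T_q^+)^q$. If $A$ and $q$ are as in (F) and
$B:= f^{-q}(A)$, then $B$, $A \cap B$ and $X \setminus (A \cup B)$ are
traps with exponent $q$. Given $x \in A$ and $y \notin A$, one of these
three sets separates $x$ and $y$.
\end{proof}

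The next result is \cite[Theorem~4]{BV}.

\begin{theorem}\label{Equi}
The map induced on $\cM(X)$ by the generic $f \in \cC(X)$ is equicontinuous.
\end{theorem}

\begin{proof}
Let $f$ satisfy (F), let $d_P(\mu_k,\nu_k) \to 0$ and let $n_k \geq 0$ be
arbitrary. For a clopen set $A$, there are only finitely many distinct sets
$f^{-n}(A)$, all clopen. Hence
$\mu_k(f^{-n_k}(A)) - \nu_k(f^{-n_k}(A)) \to 0$, and Lemma~\ref{Test} gives
$d_P(\wt{f}^{\,n_k}(\mu_k),\wt{f}^{\,n_k}(\nu_k)) \to 0$.
\end{proof}

\begin{corollary}
The map induced on $\cM(X)$ by the generic $f \in \cC(X)$ admits no Li-Yorke
pair and has topological entropy zero.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Recurrence}

The sets of periodic, recurrent, nonwandering and chain recurrent points of
$\wt{f}$ are written, in this order,
$$
P(\wt{f}) \subset R(\wt{f}) \subset \Omega(\wt{f}) \subset CR(\wt{f}).
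$$
Periods are understood to be least periods. We use the Krylov-Bogolyubov
argument in the following form: for $\mu \in \cM(X)$ and $m \geq 1$, every
cluster point of the averages
\begin{equation}
\frac{1}{k} \sum_{j=0}^{k-1} \wt{f}^{\,jm}(\mu) \ \ \ \ (k \to \infty)
\label{KB}
\end{equation}
is fixed by $\wt{f}^{\,m}$. This replaces the explicit construction of
periodic measures in \cite{BV}.

\begin{lemma}\label{Omega}
Suppose that $f \in \cC(X)$ has property {\rm (S)}. If
$\mu \in \Omega(\wt{f})$ and $U$ is a trap with exponent $q$, then
\begin{equation}
\mu(f^{-q}(U) \setminus U) = 0. \label{Null}
\end{equation}
Moreover, $R(\wt{f}) = \Omega(\wt{f})$, and $P(\wt{f})$ is dense in this set.
\end{lemma}

\begin{proof}
The continuous function $L(\nu):= \sum_{j=0}^{q-1} \nu(f^{-j}(U))$ satisfies
$$
L(\wt{f}(\nu)) - L(\nu) = \nu(f^{-q}(U) \setminus U) \geq 0.
$$
If (\ref{Null}) failed, then $\mu$ would belong to an open set of the form
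$\{\nu : L(\nu) < \alpha < L(\wt{f}(\nu))\}$. No orbit returns to such a
set, so this contradicts $\mu \in \Omega(\wt{f})$.

Applying (\ref{Null}) to the multiples of $q$, we see that
$(\wt{f}^{\,j n!}(\mu))(U) = \mu(U)$ for all $j \geq 0$ and $n \geq q$.
Let $\eta_n \in P(\wt{f})$ be a cluster point of (\ref{KB}) with $m = n!$.
Then also $\eta_n(U) = \mu(U)$ for $n \geq q$. Since $U$ is an arbitrary
trap, Lemma~\ref{Test} shows that $\wt{f}^{\,n!}(\mu) \to \mu$ and
$\eta_n \to \mu$.
\end{proof}

\begin{lemma}\label{Periods}
The following holds both for the generic $f \in \cC(X)$ and for the generic
$f \in \cH(X)$. If $m \geq 1$ and $\wt{f}^{\,m}(\mu) = \mu$, then every
neighborhood of $\mu$ contains uncountably many points of period $m$
for $\wt{f}$.
\end{lemma}

\begin{proof}
Fix $m$ and consider the maps $f$ for which there is a continuous surjection
$$
c : X \to \Z_m \times \Z_2 \ \ \text{ with } \ \ c \circ f = c + (1,0).
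$$
They form an open set by (\ref{Stable}). This set is dense in either space
by Lemmas~\ref{Approx} and~\ref{ApproxC}, since for $T_q$ and $T_q^+$ we may
take $c(n,r,x):= (r \bmod m, x(1))$ whenever $m$ divides~$q$. It suffices to
prove the assertion for these maps.

Each of the two clopen sets $c^{-1}(0,i)$ is mapped into itself by $f^m$,
so by (\ref{KB}) it carries a measure fixed by $\wt{f}^{\,m}$. This measure
has period $m$, because its $j$-th iterate is carried by $c^{-1}(j,i)$.
One of the two measures, say $\eta$, differs from $\mu$. The measures
$$
\mu_t:= (1-t)\mu + t\eta \ \ \ \ (0 \leq t \leq 1)
$$
are distinct, are fixed by $\wt{f}^{\,m}$, and tend to $\mu$ as $t \to 0$.
For $0 < j < m$, the difference $\wt{f}^{\,j}(\mu_t) - \mu_t$ is affine in
$t$ and nonzero at $t = 1$, so it vanishes for at most one $t$. Thus all but
finitely many of the $\mu_t$ have period $m$.
\end{proof}

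We now obtain \cite[Theorems~16 and~17]{BV}.

\begin{theorem}\label{RecC}
The generic $f \in \cC(X)$ satisfies the following:
\begin{description}
\item {\rm (a)} For every $p \geq 1$, the points of period $p$ for $\wt{f}$
      form an uncountable set.
\item {\rm (b)} For all $p,k \geq 1$, the points of period $kp$ meet each
      neighborhood of each point of period $p$ in an uncountable set.
\item {\rm (c)} $R(\wt{f}) = \Omega(\wt{f}) = CR(\wt{f})$.
\item {\rm (d)} The interior of $CR(\wt{f})$ relative to $\wt{f}(\cM(X))$
      is empty.
\item {\rm (e)} The closure of $P(\wt{f})$ is $CR(\wt{f})$.
\end{description}
\end{theorem}

\begin{proof}
Lemma~\ref{Periods} gives (b), and also (a) because $\wt{f}$ has a fixed
point.

Assume (F), and let $\mu \in CR(\wt{f})$ and $q \geq 1$. By concatenation,
for each $\delta > 0$ there is a $\delta$-chain from $\mu$ to $\mu$ with at
least $q$ steps. A cluster point of its last $q+1$ terms, as $\delta \to 0$,
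is an orbit segment ending at $\mu$. Thus $\mu = \wt{f}^{\,q}(\nu)$ for some
$\nu$. Given a clopen set $A$, take $q$ as in (F). Then
$$
\mu(f^{-jq}(A)) = \nu(f^{-(j+1)q}(A)) = \nu(f^{-q}(A)) = \mu(A)
\ \ \ \ (j \geq 0).
$$
Hence $\wt{f}^{\,n!}(\mu) \to \mu$ by Lemma~\ref{Test}. This proves (c),
and (e) follows from Lemma~\ref{Omega}.

Generically there is a clopen set $A$ with $f^{-1}(A) \neq \emptyset$ and
$f^{-2}(A) = \emptyset$. Indeed, this condition is open by (\ref{Stable}),
and it is dense because $T_q^+$ satisfies it with $A = \{n = 1\}$ when
$q \geq 2$. We saw that $CR(\wt{f}) \subset \wt{f}^{\,2}(\cM(X))$, so chain
recurrent measures vanish on $A$. Let $\pi_z$ be the unit mass at a point
$z \in f^{-1}(A)$. For any $\nu \in \cM(X)$, the measures
$\wt{f}((1-t)\nu + t\pi_z)$, $0 < t \leq 1$, give positive mass to $A$ and
tend to $\wt{f}(\nu)$ as $t \to 0$. This proves (d).
\end{proof}

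\begin{theorem}\label{RecH}
The generic $h \in \cH(X)$ satisfies {\rm (a)} and {\rm (b)} of
Theorem~\ref{RecC}, together with the following:
\begin{description}
\item {\rm (c)} $R(\wt{h}) = \Omega(\wt{h})$, while $CR(\wt{h})$ is all
      of $\cM(X)$.
\item {\rm (d)} The interior of $\Omega(\wt{h})$ in $\cM(X)$ is empty.
\item {\rm (e)} The closure of $P(\wt{h})$ is $\Omega(\wt{h})$.
\end{description}
\end{theorem}

\begin{proof}
Again (a) and (b) come from Lemma~\ref{Periods}. Theorem~\ref{Generic} and
Lemma~\ref{Omega} give (e) and the first half of (c). For the second half we
use the interpolation of \cite[Theorems~8 and~9]{BV}. Given $\mu \in \cM(X)$
and $k \geq 1$, put
$$
\mu_j:= \Big(1 - \frac{j}{k}\Big) \wt{h}^{\,j}(\mu)
        + \frac{j}{k}\, \wt{h}^{\,j-k}(\mu) \ \ \ \ (0 \leq j \leq k).
$$
Then $\mu_0 = \mu_k = \mu$. For $j < k$, the measures $\wt{h}(\mu_j)$ and
$\mu_{j+1}$ differ by at most $1/k$ on every Borel set, so their Prohorov
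distance is at most $1/k$. Thus $\mu \in CR(\wt{h})$.

Generically there is a trap $U$, with some exponent $q$, such that
$h^{-q}(U) \setminus U$ contains a point $z$. Indeed, this condition is open
by (\ref{Stable}), and it is dense because $T_q$ satisfies it with
$U = \{n \geq 0\}$. For any $\mu \in \cM(X)$ and $0 < t \leq 1$, the measure
$(1-t)\mu + t\pi_z$ violates (\ref{Null}), and so lies outside
$\Omega(\wt{h})$. Letting $t \to 0$ gives (d).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{9}

\bibitem{AGW} E. Akin, E. Glasner and B. Weiss,
{\it Generically there is but one self homeomorphism of the Cantor set},
Trans. Amer. Math. Soc. {\bf 360} (2008), 3613--3630.

\bibitem{BS} W. Bauer and K. Sigmund,
{\it Topological dynamics of transformations induced on the space of
probability measures}, Monatsh. Math. {\bf 79} (1975), 81--92.

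\bibitem{BD} N. C. Bernardes Jr. and U. B. Darji,
{\it Graph theoretic structure of maps of the Cantor space},
Adv. Math. {\bf 231} (2012), 1655--1680.

\bibitem{BV} N. C. Bernardes Jr. and R. M. Vermersch,
{\it On the dynamics of induced maps on the space of probability measures},
arXiv:1409.1478 (2014).

\bibitem{Bil} P. Billingsley,
{\it Convergence of Probability Measures}, second edition,
Wiley, New York, 1999.

\bibitem{BGKM} F. Blanchard, E. Glasner, S. Kolyada and A. Maass,
{\it On Li-Yorke pairs}, J. Reine Angew. Math. {\bf 547} (2002), 51--68.

\bibitem{Con} C. Conley,
{\it Isolated Invariant Sets and the Morse Index},
CBMS Regional Conference Series in Mathematics {\bf 38},
Amer. Math. Soc., Providence, 1978.

\bibitem{KR} A. S. Kechris and C. Rosendal,
{\it Turbulence, amalgamation, and generic automorphisms of homogeneous
structures}, Proc. London Math. Soc. (3) {\bf 94} (2007), 302--350.

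\bibitem{SZC} H. Shao, H. Zhu and G. Chen,
{\it Dynamics of continuous maps induced on the space of probability
measures}, arXiv:1908.07676 (2019).

\end{thebibliography}

\end{document}
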